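\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\N{{\mathbb N}}
\def\dd{\mathrm{d}}
\def\kk{\kappa_H}
\def\NN{{\mathcal N}}
\def\tl{{\widetilde{\ell}}}
\def\CC{{\mathfrak{C}}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent {\bf Proof:} }{\hspace*{\fill}$\square$\medskip\par}

\title{Small deviations of sums of stationary Gaussian sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aurzada and Lifshits showed that, under a spectral condition, the partial sums of
a stationary Gaussian sequence inherit the small deviation constant of fractional
Brownian motion. We give a short proof that uses no entropy estimates and no
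division into frequency zones. Both bounds come from one inequality for
concatenating time blocks, whose proof is a one-line induction. We also show that
a variance assumption, used implicitly in the original lower bound, cannot be
dropped. The same method gives short proofs of their theorems on vanishing and
constant boundaries.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Small deviation theory asks how unlikely it is for a random process to stay in a
strip much narrower than its typical range. A basic example is fractional Brownian
motion (FBM) with index $H\in(0,1)$, the continuous centered Gaussian process $W$
with $W(0)=0$ and $\E|W(t)-W(s)|^2=|t-s|^{2H}$. Write
$\|x\|_T:=\sup_{0\le t\le T}|x(t)|$. By the theorem of Li and Linde \cite{LL} and
self-similarity, there is a constant $\kk\in(0,\infty)$ such that
\begin{equation}\label{fbm}
  \lim_{T\to\infty}\frac1T\ln\P\{\|W\|_T\le a\}=-\kk\,a^{-1/H},\qquad a>0.
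\end{equation}

This note concerns the discrete time problem. Throughout, $(\xi_j)_{j\ge1}$ is a
real stationary centered Gaussian sequence, $(f_N)$ is a positive sequence, and
\[
  S_0:=0,\qquad S_n:=\xi_1+\dots+\xi_n,\qquad M_N:=\max_{1\le n\le N}|S_n|.
\]
Let $\ell$ be slowly varying at zero and put $g(x):=x^H\ell(1/x)^{1/2}$. The link
to FBM is the classical invariance principle \cite{Taqqu},
\cite[Theorem 4.6.1]{Whitt}: if
\begin{equation}\label{var}
  \E S_n^2\sim g(n)^2,
\end{equation}
then, in the Skorokhod space,
\begin{equation}\label{weak}
  \big(S_{\lfloor nt\rfloor}/g(n)\big)_{t\ge0}\Rightarrow W.
\end{equation}

For independent summands, the study of $\P\{M_N\le f_N\}$ goes back to Chung
\cite{Chung} and Mogul'ski{\u\i} \cite{Mog}. The dependent Gaussian case was
treated by Aurzada and Lifshits \cite{AL}, and the four theorems below are theirs.
For $f_N\to\infty$ their proof uses an extension of Talagrand's entropy bound,
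Dudley's integral and Gaussian concentration, with separate estimates in three
frequency zones. I know of no other proof.

Here all these estimates are replaced by Lemmas~\ref{l:half} and~\ref{l:block}.
The idea is that, inside a symmetric convex event, halving the window allowed to
one Gaussian variable costs at most a factor $2$. At this price the path can be
brought back near the origin after each time block, so that errors do not
accumulate. This gives the lower bound. The upper bound follows by applying the
same lower bound to a remainder that tends weakly to zero, and no rate of
convergence is needed.

Several ingredients are borrowed. From \cite{AL} we keep the use of Royen's
correlation inequality and of weak convergence on time blocks, as well as the plan
of comparing spectra by Anderson's inequality. Correlation inequalities were used
earlier by Li \cite{Li} to discard remainders and by Shao \cite{Shao} to obtain
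small ball constants. Returning to a central window after each block is classical
for independent steps, cf.\ \cite{Mog}, and the monotonicity behind
Lemma~\ref{l:half} also underlies \v{S}id\'ak's inequality \cite{Sidak}. For
processes that are themselves stationary, Feldheim, Feldheim and Mukherjee
\cite{FFM} proved that the small ball exponent is continuous in the spectral
measure and under sampling. In that setting no errors accumulate between blocks.

The results are stated in the next three subsections. The main ones,
Theorems~\ref{t:lower} and~\ref{t:main}, are proved in Sections~\ref{s:lower}
and~\ref{s:main}. Sections~\ref{s:small} and~\ref{s:const} treat the other two
regimes.

\subsection{Small deviations related to FBM}

Let $L$ be a slowly varying function adjoint to $\tl(r):=\ell(r^{-1/H})^{1/2}$,
which means that
\begin{equation}\label{adj}
  L(r)\,\tl(rL(r))\to1,\qquad r\to\infty.
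\end{equation}
The lower bound, Theorem~1 of \cite{AL}, needs only weak convergence.

\begin{thm}\label{t:lower}
Assume \eqref{weak}. If $f_N\to\infty$ and $f_N/g(N)\to0$, then
\[
  \liminf_{N\to\infty}\frac{\ln\P\{M_N\le f_N\}}{N\,[f_NL(f_N)]^{-1/H}}\ge-\kk.
\]
\end{thm}

Weak convergence does not give the matching upper bound; see the counterexample in
\cite[Theorem~2]{AL}, which we do not revisit. We therefore introduce the spectral
measure $\mu$ and its Lebesgue decomposition,
\[
  \E\xi_j\xi_k=\int_{[-\pi,\pi)}e^{i(j-k)u}\mu(\dd u),\qquad
  \mu(\dd u)=p(u)\,\dd u+\mu_s(\dd u),
\]
with $p$ even. The spectral condition is
\begin{equation}\label{spec}
  p(u)\sim m_H\,\ell(|u|)\,|u|^{1-2H}\quad\text{as }u\to0,\qquad
  m_H:=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\end{equation}
The main result is Theorem~3 of \cite{AL}.

\begin{thm}\label{t:main}
Assume \eqref{spec}. Let $f_N\to\infty$ and $N[f_NL(f_N)]^{-1/H}\to\infty$. Then,
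for any singular component $\mu_s$,
\begin{equation}\label{upper}
  \limsup_{N\to\infty}\frac{\ln\P\{M_N\le f_N\}}{N\,[f_NL(f_N)]^{-1/H}}\le-\kk.
\end{equation}
If \eqref{var} holds, which is automatic when $\mu_s=0$, then
\begin{equation}\label{equiv}
  \ln\P\{M_N\le f_N\}\sim-\kk\,N\,[f_NL(f_N)]^{-1/H}.
\end{equation}
\end{thm}

\begin{rem}{\rm
In \cite{AL}, condition \eqref{var} is imposed in the introduction and used in the
proof of the lower bound. It is omitted from the statement of Theorem~3 there,
because it is taken to follow from \eqref{spec}. With an arbitrary singular
component this implication fails, and so does \eqref{equiv}.

Indeed, let $\xi_j=W(j)-W(j-1)+Z$, where $Z$ is standard normal and independent of
$W$. The term $Z$ only adds an atom at zero to the spectral measure of fractional
Gaussian noise, so \eqref{spec} holds with $\ell=L=1$. For $f_N=(N/\ln\ln N)^H$
the right side of \eqref{equiv} is $-\kk\ln\ln N$. But $\E S_N^2\ge N^2$, so for
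large $N$
\[
  \ln\P\{M_N\le f_N\}\le\ln\P\{|S_N|\le f_N\}\le\ln(f_N/N)\le-(1-H)\ln N.
\]
Thus \eqref{var} cannot be deleted from the second part of Theorem~\ref{t:main}.
}\end{rem}

\subsection{Very small deviations}

In the remaining two regimes, none of \eqref{var}, \eqref{weak}, \eqref{spec} is
assumed. What matters is Kolmogorov's condition
\begin{equation}\label{kolm}
  \int_{-\pi}^{\pi}\ln p(u)\,\dd u>-\infty.
\end{equation}
The next result is Theorem~4 of \cite{AL}.

\begin{thm}\label{t:small}
Let $f_N\to0$. Then
\[
  \liminf_{N\to\infty}\frac{\ln\P\{M_N\le f_N\}}{N\ln(1/f_N)}\ge-1.
\]
Under \eqref{kolm},
\[
  \ln\P\{M_N\le f_N\}
  =N\ln f_N-N\Big[\ln\pi+\frac1{4\pi}\int_{-\pi}^{\pi}\ln p(u)\,\dd u\Big]+o(N).
\]
\end{thm}

\subsection{Constant boundary}

The last result is Theorem~6 of \cite{AL}.

\begin{thm}\label{t:const}
There is a function $\CC:(0,\infty)\to(-\infty,0]$ such that
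\[
  \lim_{N\to\infty}\frac1N\ln\P\{M_N\le f_N\}=\CC(f)
  \qquad\text{whenever }f_N\to f\in(0,\infty).
\]
Under \eqref{kolm}, $\CC(f)<0$ for all $f>0$.
\end{thm}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

\subsection{Preliminaries}

Fix a linear space of centered, jointly Gaussian variables. A {\it box} is an event
$\{|X_i|\le a_i\text{ for all }i\in I\}$, where the $X_i$ lie in this space and
$I$ is at most countable. We use two general inequalities.

\begin{itemize}
\item {\it The correlation inequality} \cite{Royen,LM}. For any boxes $A$ and $B$,
\begin{equation}\label{gci}
  \P(A\cap B)\ge\P(A)\,\P(B).
\end{equation}
\item {\it Anderson's inequality} \cite{And}. For any real numbers $c_i$, the function
\[
  z\mapsto\P\{|X_i+c_iz|\le a_i\text{ for all }i\in I\}
\]
is even, and non-increasing on $[0,\infty)$. In particular, adding an independent
random vector to $(X_i)$ cannot increase the probability of the box.
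\end{itemize}
Both extend from finite to countable $I$ by a monotone limit.

\begin{lem}\label{l:half}
For a box $A$, a variable $Z$ in the Gaussian space, and $0<a\le b$,
\[
  \P(A\cap\{|Z|\le a\})\ge\frac ab\,\P(A\cap\{|Z|\le b\}).
\]
\end{lem}

\begin{proof}
The case $Z=0$ is trivial, so let $Z$ have density $\rho$. Write $X_i=X_i'+c_iZ$
with $(X_i')$ independent of $Z$. By Anderson's inequality, the function
$\psi(z):=\P(A\,|\,Z=z)\rho(z)$ is even, and non-increasing on $[0,\infty)$. Hence
$\frac1a\int_{-a}^a\psi\ge\frac1b\int_{-b}^b\psi$.
\end{proof}

Call a centered Gaussian process $(X(t))_{t\ge0}$ {\it admissible} if it has
c\`adl\`ag paths, $X(0)=0$, and $X(k+\cdot)-X(k)$ has the law of $X$ for every
$k\in\N$. By right-continuity, $\{\|X\|_T\le a\}$ is a box.

\begin{lem}\label{l:block}
If $X$ is admissible, $m,T\in\N$ and $a,\eps>0$, then
\[
  \P\{\|X\|_{mT}\le a+\eps\}\ge
  \Big(\frac12\,\P\{\|X\|_T\le a,\ |X(T)|\le\eps\}\Big)^m.
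\]
\end{lem}

\begin{proof}
For $j\ge0$ put $X^{(j)}:=X(jT+\cdot)-X(jT)$ and
\[
  A_j:=\{\|X\|_{jT}\le a+\eps,\ |X(jT)|\le\eps\},\quad
  B_j:=\{\|X^{(j)}\|_T\le a,\ |X^{(j)}(T)|\le\eps\}.
\]
On $A_j\cap B_j$ we have $\|X\|_{(j+1)T}\le a+\eps$ and $|X((j+1)T)|\le2\eps$. So
Lemma~\ref{l:half} with $Z=X((j+1)T)$, followed by \eqref{gci}, gives
\[
  \P(A_{j+1})\ge\tfrac12\,\P(A_j\cap B_j)\ge\tfrac12\,\P(A_j)\,\P(B_j).
\]
Since $\P(A_0)=1$ and $\P(B_j)=\P(B_0)$, the claim follows by induction.
\end{proof}

The lemma turns weak convergence into a lower bound on long intervals. We need
this for two limits, $W$ and $0$.

\begin{prop}\label{p:transfer}
Let $X_N$ be admissible processes with $X_N\Rightarrow\theta W$, where
$\theta\in\{0,1\}$, and let $T_N\to\infty$. Then for every $a>0$,
\[
  \liminf_{N\to\infty}\frac1{T_N}\ln\P\{\|X_N\|_{T_N}\le a\}\ge-\theta\,\kk\,a^{-1/H}.
\]
\end{prop}

\begin{proof}
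Fix $T\in\N$ and $\eps\in(0,a)$. Apply Lemma~\ref{l:block} with
$m=\lceil T_N/T\rceil$ and with $a-\eps$ in place of $a$, and then apply
\eqref{gci}. As the limit process is continuous, $\|X_N\|_T$ and $X_N(T)$ converge
in law. Hence the lower limit in question is at least
\[
  \frac1T\Big(-\ln2+\ln\P\{\theta\|W\|_T<a-\eps\}+\ln\P\{\theta|W(T)|<\eps\}\Big).
\]
Let $T\to\infty$. If $\theta=0$, both probabilities equal $1$ and the expression
tends to $0$. If $\theta=1$, the last probability is of order $T^{-H}$, so by
\eqref{fbm} the expression tends to $-\kk(a-\eps)^{-1/H}$. (The strict inequality
is harmless, since the limit in \eqref{fbm} is continuous in $a$.) Now let
$\eps\to0$.
\end{proof}

\subsection{Proof of the theorem}

For any sequence $f_N\to\infty$, define the time scale
\begin{equation}\label{scale}
  d=d_N:=\big\lceil[f_NL(f_N)]^{1/H}\big\rceil\to\infty.
\end{equation}
Relation \eqref{adj} says that $g(d)\sim f_N$. Since $g$ is regularly varying with
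positive index, the assumption $f_N/g(N)\to0$ is equivalent to $N/d\to\infty$.

The processes $X_N(t):=S_{\lfloor td\rfloor}/f_N$ are admissible, and
$X_N\Rightarrow W$ by \eqref{weak}. Moreover $\|X_N\|_{N/d}=M_N/f_N$.
Proposition~\ref{p:transfer} with $\theta=a=1$ and $T_N=N/d$ now gives
Theorem~\ref{t:lower}. \hfill$\square$

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Preliminaries}

For an even function $q\ge0$ with $\int_\R\min(1,v^2)q(v)\,\dd v<\infty$, let $G_q$
denote a real centered Gaussian process with covariance
\[
  \E G_q(t)G_q(s)=\int_\R(e^{itv}-1)(e^{-isv}-1)\,q(v)\,\dd v.
\]
It starts at zero and has stationary increments. The sum of independent copies of
$G_q$ and $G_{q'}$ has the law of $G_{q+q'}$. The spectral representation of FBM
states that $W$ has the law of $G_h$, where $h(v):=m_H|v|^{-1-2H}$.

Summing geometric series gives
\begin{equation}\label{cov}
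  \E S_jS_k=\int_{[-\pi,\pi)}\frac{(e^{iju}-1)(e^{-iku}-1)}{|e^{iu}-1|^2}\,\mu(\dd u),
\end{equation}
the integrand being $jk$ at $u=0$. Substitute $u=v/n$ in the absolutely continuous
part. We see that $(S_j/g(n))_j$ is distributed as $(G_{h_n}(j/n))_j$ plus an
independent Gaussian sequence coming from $\mu_s$, where
\[
  h_n(v):=\frac{p(v/n)}{n\,g(n)^2\,|e^{iv/n}-1|^2}\,\mathbf 1_{\{0<|v|<\pi n\}}.
\]
By \eqref{spec}, for each fixed $v\ne0$,
\begin{equation}\label{pointwise}
  h_n(v)\sim h(v)\,\frac{\ell(|v|/n)}{\ell(1/n)}\to h(v),\qquad n\to\infty.
\end{equation}

\subsection{Proof of the lower bound}

Under \eqref{var} we have \eqref{weak}, so the lower bound in \eqref{equiv} is
Theorem~\ref{t:lower}.

For completeness we check the standard fact that \eqref{var} holds when $\mu_s=0$.
In that case $\E S_n^2/g(n)^2=\int|e^{iv}-1|^2h_n(v)\,\dd v$. Fix
$0<\gamma<2\min(H,1-H)$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives
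$\ell(x)/\ell(y)\le2\max(x/y,y/x)^\gamma$ for small $x,y>0$. So there are $C$ and
$\delta\in(0,\pi)$ such that, for large $n$,
\[
  h_n(v)\le C\,h(v)\,(|v|^\gamma+|v|^{-\gamma}),\qquad 0<|v|\le\delta n.
\]
By dominated convergence, this range of $v$ contributes $\E W(1)^2+o(1)=1+o(1)$ to
the integral. The range $|v|>\delta n$ contributes $O(g(n)^{-2})=o(1)$, because the
integrand in \eqref{cov} is uniformly bounded for $|u|>\delta$.

\subsection{Proof of the upper bound}

Take $d$ from \eqref{scale} and put $q_N:=(g(d)/f_N)^2h_d$. By \eqref{pointwise},
$q_N(v)\to h(v)$ for $v\neq0$. Consider independent processes
\[
  Y_N:=G_{\min(h,q_N)},\qquad R_N:=G_{h-\min(h,q_N)}.
\]
Then $W_N:=Y_N+R_N$ is an FBM. On the other hand, $\min(h,q_N)\le q_N$, so
$(S_j/f_N)_j$ is distributed as $(Y_N(j/d))_j$ plus an independent sequence.
Anderson's inequality gives
\begin{equation}\label{compare}
  \P\{M_N\le f_N\}\le\P\Big\{\max_{0\le j\le N}|Y_N(j/d)|\le1\Big\}.
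\end{equation}

The increments of $Y_N$ and $R_N$ are Gaussian with variance at most $|t-s|^{2H}$.
Their $k$-th absolute moments are thus at most $C_k|t-s|^{kH}$, uniformly in $N$.
By Kolmogorov's criterion with $kH>1$ \cite[Theorems I.2.1 and XIII.1.8]{RY}, we
may take both processes continuous, and $(R_N)$ is tight in $C[0,\infty)$. By
dominated convergence,
\[
  \E R_N(t)^2=\int_\R|e^{itv}-1|^2\big(h-\min(h,q_N)\big)(v)\,\dd v\to0
\]
for every $t$. Hence $R_N\Rightarrow0$.

Write $t_N:=\lfloor td\rfloor/d$ and define
\[
  D_N(t):=W_N(t)-Y_N(t_N)=\big[W_N(t)-W_N(t_N)\big]+R_N(t_N).
\]
This process is admissible, because the pair $(Y_N,R_N)$ has stationary increments
and $d$ is an integer. Both terms on the right tend to zero in probability,
uniformly on compact intervals; for the first one this is just the continuity of
FBM. Proposition~\ref{p:transfer} with $\theta=0$ therefore gives, for every
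$\eps>0$,
\begin{equation}\label{remainder}
  \ln\P\{\|D_N\|_{N/d}\le\eps\}=o(N/d).
\end{equation}

Finally, $W_N(t)=Y_N(t_N)+D_N(t)$. The triangle inequality, \eqref{gci} and
\eqref{compare} yield
\[
  \P\{\|W\|_{N/d}\le1+\eps\}\ge\P\{M_N\le f_N\}\,\P\{\|D_N\|_{N/d}\le\eps\}.
\]
By \eqref{fbm} and \eqref{remainder},
\[
  \limsup_{N\to\infty}\frac dN\ln\P\{M_N\le f_N\}\le-\kk(1+\eps)^{-1/H}.
\]
Letting $\eps\to0$ proves \eqref{upper}, and with it Theorem~\ref{t:main}.
\hfill$\square$

\section{Proof of Theorem~\ref{t:small}}\label{s:small}

Apply Lemma~\ref{l:block} to $X(t)=S_{\lfloor t\rfloor}$ with $T=1$ and
$a=\eps=f/2$. For some $c>0$,
\begin{equation}\label{crude}
  \P\{M_n\le f\}\ge\big(\tfrac12\,\P\{|\xi_1|\le f/2\}\big)^n\ge(cf)^n,
  \qquad 0<f\le1,\ n\in\N.
\end{equation}
This proves the first claim.

Now assume \eqref{kolm}. The Kolmogorov--Szeg\H{o} formula \cite[\S5.8]{BD} states
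that the prediction errors $\sigma_k^2:=\Var(\xi_{k+1}\,|\,\xi_1,\dots,\xi_k)$
decrease to
\[
  \sigma^2:=2\pi\exp\Big(\frac1{2\pi}\int_{-\pi}^\pi\ln p(u)\,\dd u\Big)>0.
\]
The second claim thus reads $\P\{M_N\le f_N\}^{1/N}\sim\sqrt{2/\pi}\,f_N/\sigma$.
Let $\NN$ be a standard normal variable.

\medskip
{\it Upper bound.} We use the usual conditioning argument, as in
\cite[Section~6]{AL}. Given $\xi_1,\dots,\xi_{n-1}$, the sum $S_n$ is Gaussian with
variance at least $\sigma^2$. Hence for all $f>0$,
\begin{equation}\label{cond}
  \P\{M_N\le f\}\le\P\{\sigma|\NN|\le f\}^N\le\big(\sqrt{2/\pi}\,f/\sigma\big)^N.
\end{equation}

{\it Lower bound.} Fix $k\in\N$. For $n>k$, let
$\eta_n=\xi_n-\sum_{i=1}^kc_i\xi_{n-i}$ be the error of the best prediction of
$\xi_n$ from the preceding $k$ terms; its variance is $\sigma_k^2$. On
$\{M_{n-1}\le f\}$ we have $|S_n-\eta_n|\le Cf$, where $C:=1+2\sum_i|c_i|$. So
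Lemma~\ref{l:half} and \eqref{gci} give
\begin{align*}
  \P\{M_n\le f\}
  &\ge\frac f{\sqrt f+Cf}\,\P\{M_{n-1}\le f,\ |S_n|\le\sqrt f+Cf\}\\
  &\ge\frac f{\sqrt f+Cf}\,\P\{|\eta_n|\le\sqrt f\}\,\P\{M_{n-1}\le f\}.
\end{align*}
The factor in front of $\P\{M_{n-1}\le f\}$ does not depend on $n$, and it is
asymptotic to $\sqrt{2/\pi}\,f/\sigma_k$ as $f\to0$. Iterating down to $n=k$ and
using \eqref{crude} there, we obtain
\[
  \liminf_{N\to\infty}\ \P\{M_N\le f_N\}^{1/N}/f_N\ge\sqrt{2/\pi}/\sigma_k.
\]
It remains to let $k\to\infty$. \hfill$\square$

\section{Proof of Theorem~\ref{t:const}}\label{s:const}

Define $\CC(f):=\liminf_N N^{-1}\ln\P\{M_N\le f\}$, which is finite by
\eqref{crude}. As in \cite{AL}, we use that Gaussian measures are log-concave
\cite{Borell}, so that each function $f\mapsto\ln\P\{M_N\le f\}$ is concave. A
lower limit of concave functions is concave. Hence $\CC$ is continuous on
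$(0,\infty)$.

Lemma~\ref{l:block} and \eqref{gci} give, for all $T\in\N$ and $f,\eps>0$,
\begin{equation}\label{sub}
  \CC(f+\eps)\ge\frac1T\Big(-\ln2+\ln\P\{M_T\le f\}+\ln\P\{|S_T|\le\eps\}\Big).
\end{equation}
Since $\E S_T^2\le T^2\,\E\xi_1^2$, the last logarithm is $O(\ln T)$ as
$T\to\infty$. Therefore
\[
  \limsup_{T\to\infty}\frac1T\ln\P\{M_T\le f\}\le\CC(f+\eps).
\]
Letting $\eps\to0$ shows that the lower limit defining $\CC(f)$ is a limit. If
$f_N\to f$, then $f-\eps\le f_N\le f+\eps$ for large $N$, so the continuity of
$\CC$ gives the same limit. Under \eqref{kolm}, inequality \eqref{cond} yields
$\CC(f)\le\ln\P\{\sigma|\NN|\le f\}<0$. \hfill$\square$

\begin{rem}{\rm
In \eqref{sub}, let $\eps=f\to\infty$ and then $T\to\infty$. This shows that
$\lim_{f\to\infty}\CC(f)=0$, which answers the second of the three questions at
the end of \cite{AL}.
}\end{rem}

\end{document}
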